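# Testing Complete Positivity: General Bounds for Packing Functionals and Applications to Mixtures and Wasserstein Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution on $[d]^2$ is completely positive if it is a mixture of laws of i.i.d. pairs. Bădescu and O'Donnell showed that testing this property at distance $\varepsilon$ takes between $\Omega(d/\varepsilon^2)$ and $O(d^2/\varepsilon^2)$ samples, and left the gap open. We close it up to an arbitrarily small power of the logarithm: for every $\gamma>0$ and all sufficiently small $\varepsilon$, order $d^2/(\varepsilon^2(\log d)^\gamma)$ samples are necessary. Some loss is unavoidable, since $o(d^2)$ samples suffice for every fixed $\varepsilon$. Both results come from general bounds for estimating the value of a packing linear program. The lower bound iterates a moment-matching argument developed for locally private observations, with each hard instance acting as the privacy mechanism for the next. The same bounds show that Wasserstein distances on $N$-point metric spaces can be estimated with $o(N)$ samples, but in general not with $O(N/\log N)$.

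## 1 Introduction

A matrix is *completely positive* if it is a sum of matrices $ww^\top$ with $w\ge0$ entrywise. The completely positive probability distributions on $[d]^2$ form the set
$$\mathrm{CP}_d:=\operatorname{conv}\{q\otimes q:\ q\text{ a probability vector on }[d]\}.$$
These are the laws of pairs that are i.i.d. conditionally on a latent variable, as in de Finetti's theorem. We ask how many independent pairs are needed to test whether an unknown distribution has this form.

*Earlier work.* Bădescu and O'Donnell [BO19] introduced this problem as a classical counterpart of testing quantum separability. They proved the lower bound $\Omega(d/\varepsilon^2)$ by planting a cut, and noted that the empirical distribution gives a test with $O(d^2/\varepsilon^2)$ samples. They also showed that learning a member of $\mathrm{CP}_d$ requires $\Omega(d^2/\varepsilon^2)$ samples, and offered this as evidence that the upper bound may be the true complexity. To our knowledge, neither testing bound has been improved.

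*Outline of contributions and paper organization.* We show that the upper bound has the correct polynomial dependence on $d$ and $\varepsilon$, and that it is nevertheless not tight. Our starting point is Issartel's comparison of mixtures under local differential privacy [Iss26]. Section 2 explains its role in a problem that has no privacy constraint. Section 3 states two general bounds, which we apply to complete positivity in Section 4 and to Wasserstein distances in Section 5. Sections 6–8 prove the general bounds, and the appendices prove the applications.

### 1.1 Statistical model and sample complexity

We write $\|\cdot\|$ for the $L^1$ norm, so that total variation (TV) distance is $\frac12\|p-q\|$. Let $n_{\rm CP}(d,\varepsilon)$ be the least $n$ for which some test, given $n$ i.i.d. samples from $p$, accepts if $p\in\mathrm{CP}_d$ and rejects if $p$ is at TV distance at least $\varepsilon$ from $\mathrm{CP}_d$. In each case it must succeed with probability at least $2/3$.

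For a vector $z$, put $z(S):=\sum_{v\in S}z_v$. We use Poisson sampling as usual: given their total, independent Poisson counts are equivalent to an i.i.d. sample from the normalized intensity.

## 2 Challenges in deriving lower bounds beyond $N/\log N$

This section is informal and is not used in the proofs.

*The classical approach.* Suppose that we observe $\delta N$ samples on $N$ points. Moment matching [VV11, WY16] gives two priors for the mass of one point, under which a nonsmooth functional has different means while the laws of the observed count are $e^{-h}$-close, with $h$ of order $1/\delta$. Repeating this on all points requires $h\gtrsim\log N$. This is the origin of the familiar rate $N/\log N$.

*Moment matching through a channel.* Issartel [Iss26, Proposition 2] observed that moment matching survives an arbitrary privacy mechanism. The law of each output is affine in the parameter, so the joint law is a polynomial in it. Matching moments cancels the terms of low degree, and the weakness of the channel controls the others. No further knowledge of the channel is needed.

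*Manufacturing the channel.* A pair of hard priors is itself such a channel. Its input is the bit that selects the prior, and its output, the counts, reveals this bit only at level $e^{-h}$. Feed $e^{o(h)}$ of these channels with parameters whose joint moments match up to order $k$. The two output laws are then $e^{-\Omega(kh)}$-close.

Two ingredients are needed to exploit this. First, the functional must be able to read the hidden bits. For matchings it can, because the mass left unmatched inside one block is available to edges leaving that block. Second, the functional must keep a constant relative separation as $k\to\infty$. We obtain this from a graph built out of an error-correcting code. Each round then replaces $h$ by $h^{6/5}$ and costs only a constant factor in separation.

## 3 Two general bounds for packing functionals

### 3.1 A common setting

**Definition 1.** A *packing program* $H$ of rank $r$ on $[N]$ is a family of nonempty multisets $e$ of at most $r$ points, called edges, with weights $w_e\in[0,1]$. For $x=(x_e)\ge0$, the load $\ell_v(x)$ is the sum of $x_e$ over the occurrences of $v$ in edges. For $z\in[0,\infty)^N$, set
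$$F_H(z):=\max\Big\{\sum_e w_ex_e:\ x\ge0,\ \ell_v(x)\le z_v\text{ for all }v\Big\}.$$
The *degree* of $H$ is the largest number of edges containing one point. For a bipartite graph $G$ with unit weights, we write $\nu_G:=F_G$. This is the value of a maximum fractional matching.

Removing the excess load at each point shows that every $x\ge0$ satisfies
$$\sum_e w_ex_e\le F_H(z)+\sum_v(\ell_v(x)-z_v)_+ .\tag{1}$$
In particular, $F_H$ is $1$-Lipschitz for $\|\cdot\|$. It is also nondecreasing and homogeneous of degree one.

### 3.2 A lower bound via iterated moment matching

**Definition 2.** A *separated pair* is a sequence of bipartite graphs $G$, with sides $A,B$, $M$ vertices and no isolated vertex, each carrying two finitely supported priors $\pi_0,\pi_1$ on nonnegative vertex masses $z$. We require that, for some $a=O(M)$ and $b=\Omega(M)$,
$$\mathbb E_{\pi_s}\big[\,|z(A)-a|+|z(B)-a|+|\nu_G(z)-(a-sb)|\,\big]=o(M),\qquad s\in\{0,1\}.$$

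Thus nearly all the mass can be matched under $\pi_0$, while a constant fraction remains unmatched under $\pi_1$. Given $\lambda,\eta>0$, let $Q_s$ be the law obtained by drawing $z\sim\pi_s$ and observing independent counts
$$C_v\sim\operatorname{Poi}\big(\lambda(1+\eta z_v)\big),\qquad v\in A\cup B.\tag{2}$$

**Theorem 1.** *For every $\gamma\in(0,1)$, there is a separated pair, indexed by $N\to\infty$, with $M=N^{o(1)}$ vertices and masses at most $\log N$, such that*
$$\|Q_1-Q_0\|\le N^{-2}\qquad\text{whenever}\qquad\lambda\eta^2\le(\log N)^{-\gamma}.$$

**Discussion.** In applications we take about $N/M$ independent copies of the pair. The parameter $\eta$ plays the role of the accuracy $\varepsilon$, and the sample size is of order $\lambda N$. This gives the rate $N/(\varepsilon^2(\log N)^\gamma)$. The constants in Definition 2 depend on $\gamma$.

### 3.3 A complementary upper bound

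**Theorem 2.** *Fix $r\ge1$ and $\varepsilon,\delta>0$. For all sufficiently large $N$ and every packing program $H$ of rank $r$ on $[N]$, there is an estimator $\widehat F$ using at most $\delta N$ samples such that $\mathbb E_p|\widehat F-F_H(p)|\le\varepsilon$ for every probability vector $p$.*

There is no assumption on the degree of $H$. The proof is a compactness argument, and it gives neither an explicit rate nor an efficient algorithm.

## 4 Testing complete positivity

### 4.1 Dependence on the alphabet size and the accuracy

The following is our main result. It is derived from Theorem 1 in Appendix A.

**Corollary 1.** *For every $\gamma>0$, there are $c_\gamma>0$ and $d_\gamma$ such that, for all $d\ge d_\gamma$ and all $0<\varepsilon\le c_\gamma$,*
$$n_{\rm CP}(d,\varepsilon)\ \ge\ c_\gamma\,\frac{d^2}{\varepsilon^2(\log d)^\gamma}.$$

The test based on the empirical distribution is therefore optimal up to a factor $O_\gamma((\log d)^\gamma)$, uniformly in $\varepsilon\le c_\gamma$.

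### 4.2 Fixed accuracy

One cannot take $\gamma=0$ in Corollary 1. The next statement is derived from Theorem 2 in Appendix B.

**Corollary 2.** *For every fixed $\varepsilon>0$, the TV distance from $p$ to $\mathrm{CP}_d$ can be estimated within $\varepsilon$, with probability at least $2/3$, from $o(d^2)$ samples. In particular, $n_{\rm CP}(d,\varepsilon)=o(d^2)$.*

| Regime | Previous lower bound [BO19] | Our lower bound | Upper bound |
|---|---|---|---|
| All $\varepsilon\le c_\gamma$ | $d/\varepsilon^2$ | $d^2/(\varepsilon^2(\log d)^\gamma)$ | $d^2/\varepsilon^2$ [BO19] |
| Fixed $\varepsilon\le c_\gamma$, $d\to\infty$ | $d$ | $d^2/(\log d)^\gamma$ | $o(d^2)$ [Cor. 2] |

### 4.3 Discussion of the rates

A planted cut has only $d$ degrees of freedom. Our instances use a different consequence of complete positivity: a conditionally i.i.d. pair extends to a triple. We split the alphabet into three parts $R,A,B$. Extendibility then forces, for each $i\in R$, a transport between the entries $p(i,\cdot)$ on $A$ and those on $B$, along a graph that we choose. This places a matching problem on order $d^2$ entries.

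Corollary 2 and the learning bound of [BO19] together show that, at fixed accuracy, testing is strictly easier than learning.

### 4.4 Open question

We do not determine $n_{\rm CP}(d,\varepsilon)$ up to constants. For fixed small $\varepsilon$, is the saving over $d^2$ a power $(\log d)^{c(\varepsilon)}$? By Corollary 1, such an exponent must tend to zero with $\varepsilon$.

## 5 Wasserstein distance estimation

Let $n_W(N,\varepsilon)$ be the least $n$ such that, for every known metric on $[N]$ of diameter at most one, $W_1(p,q)$ can be estimated within $\varepsilon$, with probability at least $2/3$, from $n$ samples of each distribution.

Sublinear estimation of $W_1$ was studied for specific metrics in [DNNR11], and in Euclidean space in [NR22]. For general metrics, the plug-in estimator gives $n_W=O(N/\varepsilon^2)$. For the discrete metric, where $W_1$ is the TV distance, the complexity at fixed accuracy is of order $N/\log N$ [VV11, JHW18]. The worst case lies strictly between these two rates.

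**Corollary 3.** *For every $\gamma>0$, there is $c_\gamma>0$ such that $n_W(N,\varepsilon)\ge c_\gamma N/(\varepsilon^2(\log N)^\gamma)$ for all sufficiently large $N$ and all $0<\varepsilon\le c_\gamma$. For every fixed $\varepsilon>0$, we have $n_W(N,\varepsilon)=o(N)$.*

The proof is in Appendix C.

## 6 Proof of Theorem 1

Asymptotic notation in this section refers to an integer $L\to\infty$. A graph on $M$ vertices with two priors is *$h$-hidden* if $h\ge L$, $\log M=o(h)$, all masses lie in $[0,L^2]$, and $\|Q_1-Q_0\|\le e^{-h}$ whenever $\lambda\eta^2\le L^{-4}$.

### 6.1 Main tools

The first tool is the product expansion of [Iss26], written for several parameters and in $L^1$.

**Lemma 1.** *Let $P_0,P_1$ be probability measures with $n\|P_1-P_0\|\le1$. Let $\kappa_0,\kappa_1$ be laws on $[0,1]^n$ whose joint moments agree up to order $k\ge1$. Then*
$$\Big\|\int\bigotimes_{i=1}^n\big((1-y_i)P_0+y_iP_1\big)\,(\kappa_1-\kappa_0)(dy)\Big\|\le\big(n\|P_1-P_0\|\big)^{k+1}.$$

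*Proof.* Expand $\bigotimes_i(P_0+y_i(P_1-P_0))$ over subsets $I\subseteq[n]$. The coefficient $\int\prod_{i\in I}y_i\,d(\kappa_1-\kappa_0)$ vanishes if $|I|\le k$, and otherwise has modulus at most one. The norm is thus at most $\sum_{j>k}(n\|P_1-P_0\|)^j/j!$, and $\sum_{j\ge2}1/j!<1$. ∎

The second tool is proved in Section 7.

**Proposition 1.** *For every large $k$, there are a bipartite graph $H$ with $M_H\le\exp(O(k^2\log k))$ vertices and finitely supported laws $\kappa_0,\kappa_1$ on $[0,1]^{M_H}$ such that their joint moments agree up to order $k$ and*
$$\mathbb E_{\kappa_0}\nu_H-\mathbb E_{\kappa_1}\nu_H\ge M_H/10.$$

The third tool turns a gap in expectation into a separated pair.

**Lemma 2.** *Suppose that $(G,\pi_0,\pi_1)$ is $2h$-hidden, with $h\ge L$. Suppose that $\alpha:=\mathbb E z(A)$ and $\beta:=\mathbb E z(B)$ are $O(M)$ and do not depend on the prior, and that $\bar\nu_s:=\mathbb E_{\pi_s}\nu_G$ satisfies $\bar\nu_0-\bar\nu_1=\Omega(M)$. Then there is an $h$-hidden separated pair.*

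*Proof.* Take $K=L^5$ independent disjoint copies, all with the same prior. Let $z_A,z_B,\nu$ be their total left mass, right mass and matching value. Each has standard deviation at most $\sqrt K L^2M=o(KM)$.

Add $KM$ left vertices, joined to all the old right vertices and sharing equally the deterministic mass $K(\beta-\bar\nu_0)\ge0$. Symmetrically, add $KM$ right vertices sharing the mass $K(\alpha-\bar\nu_0)$. By the duality between matchings and vertex covers, the new matching value is
$$\min\{\nu+K(\alpha+\beta-2\bar\nu_0),\ \ z_A+K(\beta-\bar\nu_0),\ \ z_B+K(\alpha-\bar\nu_0),\ \ z_A+z_B\}.$$
Definition 2 therefore holds with $a=K(\alpha+\beta-\bar\nu_0)$ and $b=K(\bar\nu_0-\bar\nu_1)$. Replacing one copy at a time bounds the distance between the observation laws by $Ke^{-2h}\le e^{-h}$. The logarithm of the number of vertices grows by $O(\log L)=o(h)$. ∎

### 6.2 Proof of the theorem

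*Step 1: An $L$-hidden separated pair.* This step is classical moment matching, and we give explicit priors. Put $\omega_j=(-1)^j\binom{2L}{L+j}/\binom{2L}{L}$ for $|j|\le L$. Then $\sum_j\omega_jf(j^2)=0$ for all polynomials $f$ of degree less than $L$. Define a signed measure $\zeta$ by
$$\int f\,d\zeta=\sum_{|j|\le L}\omega_j\,f[\tfrac14,\tfrac12,j^2],$$
where
$$f[u,v,t]:=\frac{f(u)}{(u-v)(u-t)}+\frac{f(v)}{(v-u)(v-t)}+\frac{f(t)}{(t-u)(t-v)}.$$
This divided difference lowers degrees by two, so $\zeta$ annihilates polynomials of degree at most $L+1$.

We have $\zeta\{0\}=8$, $|\zeta\{j^2\}|=O(j^{-4})$ for $j\ge1$, and $|\zeta\{\frac14\}|+|\zeta\{\frac12\}|=O(1)$. Normalizing the positive and negative parts of $\zeta$ gives laws $\mu_0,\mu_1$ on $[0,L^2]$. They have bounded means, and their moments agree up to order $L$. Since $\min(t,\frac14)=\frac14\mathbf 1_{t\ne0}$ on their supports, the two means of this function differ by $\Omega(1)$. Label the laws so that $\mu_0$ has the larger one.

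Let $G$ be a single edge, with left mass $t\sim\mu_s$ and right mass $\frac14$. The likelihood ratios $\Lambda_t$ of $\operatorname{Poi}(\lambda(1+\eta t))$ with respect to $\operatorname{Poi}(\lambda)$ satisfy $\mathbb E\Lambda_t\Lambda_{t'}=e^{\lambda\eta^2tt'}$. By Cauchy–Schwarz, for large $L$,
$$\|Q_1-Q_0\|^2\le\sum_{j>L}\frac{(\lambda\eta^2)^j}{j!}\Big(\int t^j\,d(\mu_1-\mu_0)\Big)^2\le\sum_{j>L}\frac1{j!}\le e^{-4L}.$$
Lemma 2 now gives an $L$-hidden separated pair.

*Step 2: Composition.* Let $(G,\pi_0,\pi_1)$ be an $h$-hidden separated pair with parameters $M,a,b$. Take $H,\kappa_0,\kappa_1$ from Proposition 1 with $k=\lfloor h^{1/4}\rfloor$, so that $\log M_H=o(h)$.

Replace each vertex $u$ of $H$ by $L$ disjoint copies of $G$, whose sides have unions $A_u$ and $B_u$. For each edge $uv$ of $H$, with $u$ on the left, join all of $A_u$ to all of $B_v$. The resulting graph $G'$ is bipartite and has $M'=LMM_H$ vertices.

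To define $\pi_s'$, first draw $y\sim\kappa_s$. Then draw the masses of each copy at $u$ independently from $(1-y_u)\pi_0+y_u\pi_1$. The marginal law of a copy does not depend on $s$. Hence neither do the expected masses of the two sides, and these are $O(M')$.

*Step 3: Functional separation.* Let $\nu_u$ be the total matching value of the copies at $u$. Define the unmatched mass $\rho_u:=z(A_u)-\nu_u$ if $u$ is on the left, and $\rho_u:=z(B_u)-\nu_u$ otherwise. We claim that
$$\nu_{G'}(z)=\sum_u\nu_u+\nu_H(\rho).\tag{3}$$
For the lower bound, match optimally inside the copies and route the remaining mass along $H$. For the upper bound, consider a fractional matching of $G'$, and let $x_{uv}$ be its total on the edges added for $uv$. Its value inside the copies at $u$ is at most $\nu_u-(\ell_u(x)-\rho_u)_+$. Summing over $u$ and applying (1) to $H$ proves (3).

By Definition 2 and the law of large numbers,
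$$\rho_u=Lby_u+o(LM),\qquad \nu_u=L(a-by_u)+o(LM),$$
where the errors are bounded in mean absolute value, uniformly in $u$ and $y$. Since $\nu_H$ is Lipschitz and homogeneous, and the first moments of $y$ agree,
$$\mathbb E_{\pi_0'}\nu_{G'}-\mathbb E_{\pi_1'}\nu_{G'}\ge LbM_H/10-o(M')=\Omega(M').$$

*Step 4: Comparing the mixtures.* Given $y$, the observations from different copies are independent, and a copy at $u$ has observation law $(1-y_u)Q_0+y_uQ_1$. Repeating each coordinate of $y$ a total of $L$ times preserves moment matching. Lemma 1, with $n=LM_H=e^{o(h)}$, gives for large $L$
$$\|Q_1'-Q_0'\|\le e^{-(k+1)h/2}\le e^{-2h^{6/5}}.$$
Lemma 2 therefore yields an $h^{6/5}$-hidden separated pair.

*Step 5: Iteration.* Fix $j$ with $4(5/6)^j<\gamma$. Starting from Step 1 and applying Steps 2–4 a total of $j$ times gives an $h$-hidden separated pair with $h=L^{(6/5)^j}$. Take $L=\lceil(2\log N)^{(5/6)^j}\rceil$. Then $2\log N\le h=O(\log N)$, so $e^{-h}\le N^{-2}$ and $M=N^{o(1)}$. Finally, $L^4\le(\log N)^\gamma$ for large $N$. ∎

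## 7 Proof of Proposition 1

The graph uses translations along nearly orthogonal directions and masses that are periodic along one direction. This geometry is inspired by the Ruzsa–Szemerédi graphs of Fischer et al. [FLN+02]. Matching moments with two cosets of a linear code is a standard device.

*Step 1: Two sets of directions.* Set $\tau=1/100$. Let $\sigma$ be a large integer and $D=\lfloor\tau^2\sigma^2/3\rfloor$. Apply the Gilbert–Varshamov bound to the dual code. It gives a constant $c_0>0$ and a subgroup $\Theta_1\subseteq\{\pm1\}^D$ of size at most $e^{\tau^2D/4}$, whose uniform law is uniform on every set of at most $c_0D$ coordinates.

By Hoeffding's inequality and a union bound, some $\xi\in\{\pm1\}^D$ satisfies $|\langle\xi,\theta\rangle|\le\tau D$ for all $\theta\in\Theta_1$. The coset $\Theta_0:=\xi\Theta_1$ has the same uniformity property, and
$$|\langle\theta,\theta'\rangle|\le\tau D\qquad(\theta\in\Theta_0,\ \theta'\in\Theta_1).\tag{4}$$

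*Step 2: The graph.* Let $X\in\mathbb Z^D$ have independent coordinates with law $P(j)=(\sigma-|j|)_+^2/Z$, where $Z=(2\sigma^3+\sigma)/3$. We have
$$\sum_j\big(\sqrt{P(j+1)}-\sqrt{P(j)}\big)^2=2\sigma/Z\le3/\sigma^2.$$
Subadditivity of the squared Hellinger distance gives
$$\mathrm{TV}(X,X+\theta)\le\sqrt{3D}/\sigma\le\tau\qquad(\theta\in\{\pm1\}^D).\tag{5}$$

Each side of $H$ has $Z^D$ vertices, of which $Z^D\,\mathbb P(X=x)$ carry the label $x$. Join a left vertex labelled $x$ to a right vertex labelled $x'$ if $|\langle\theta,x-x'\rangle|\le\tau D$ for all $\theta\in\Theta_1$.

*Step 3: The priors.* Let $q$ be the multiple of $4$ nearest to $\pi\sigma$, and let $T_q$ be the Chebyshev polynomial of degree $q$. Under $\kappa_s$, draw $\theta$ uniformly from $\Theta_s$ and put $u(x)=\langle\theta,x\rangle/(D\sigma)$. A left vertex labelled $x$ gets mass $(1+T_q(u(x)))/2$, and a right vertex labelled $x$ gets mass $(1-T_q(u(x)))/2$.

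These masses lie in $[0,1]$ and are polynomials in $\theta$ of degree at most $q\le4\sigma$. Their moments therefore agree up to order $k$ as soon as $4\sigma k\le c_0D$. This holds with $\sigma$ a sufficiently large constant multiple of $k$, and then $\log M_H=O(k^2\log k)$.

We have $T_q(u)=\cos(q\arcsin u)$, so $|T_q(u)-\cos(qu)|\le q|u|^3$ on $[-1,1]$. Also $q\,\mathbb E|u(X)|^3=O(\sigma D^{-3/2})=o(1)$. When computing $\nu_H$, we may thus replace $T_q(u(x))$ by $\psi(x):=\cos(qu(x))$, at a cost of $o(Z^D)$.

*Step 4: A large matching when $\theta\in\Theta_0$.* By (4) and (5), there is a matching of size at least $(1-\tau)Z^D$ in which each left label $x$ is paired with the right label $x+\theta$. Since $q/\sigma\to\pi$, we have $\psi(x+\theta)=-\psi(x)+o(1)$ uniformly. Paired vertices therefore have the same mass up to $o(1)$. The total mass is $Z^D$, and at most $2\tau Z^D$ vertices are unpaired. Hence
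$$\nu_H\ge(\tfrac12-\tau-o(1))Z^D.$$

*Step 5: A small cover when $\theta\in\Theta_1$.* Across every edge, $\psi$ changes by at most $4\tau$. So the values $(1-\psi)/2+\tau$ on the left and $(1+\psi)/2+\tau$ on the right form a fractional vertex cover. Its cost is $Z^D\big(\frac12(1-\mathbb E\psi(X)^2)+\tau\big)$. By independence and symmetry,
$$2\,\mathbb E\psi(X)^2-1=\big(\mathbb E\cos(2qX_1/(D\sigma))\big)^D\ge0,$$
because $2q/D\to0$. Hence $\nu_H\le(\frac14+\tau+o(1))Z^D$.

For large $k$, the bounds of Steps 4 and 5 differ by at least $Z^D/5=M_H/10$. ∎

## 8 Proof of Theorem 2

We approximate $F_H$ by a maximum over $e^{o(N)}$ programs of bounded degree, and estimate each of these with failure probability $e^{-\Omega(N)}$.

### 8.1 Programs of bounded degree

The next lemma rests on the well-known locality of packing programs of bounded degree [KMW06].

**Lemma 3.** *Given $r,\Delta,K,\delta,\varepsilon>0$, there is $c>0$ with the following property. Every program $H$ on $[N]$ of rank $r$ and degree at most $\Delta$ has an estimator $\widehat F$, based on independent counts $C_v\sim\operatorname{Poi}(\delta z_v)$, such that for all $z\ge0$,*
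$$\mathbb P\big(|\widehat F-F_H(z\wedge K)|>\varepsilon N\big)\le2e^{-cN}.$$

*Proof.* Constants here depend only on the five parameters. For $x$ with coordinates in $[0,K]$, let
$$J(x)=\sum_ew_ex_e-\varepsilon^{-1}\sum_v\big(\ell_v(x)-(z_v\wedge K)\big)_+^2 .$$
By (1), $0\le\max J-F_H(z\wedge K)\le\varepsilon N/4$. The function $J$ is concave, its gradient is $O(1)$-Lipschitz, and its domain has squared diameter $O(N)$. So $O(1)$ steps of projected gradient ascent from zero reach a point $x^*$ with $J(x^*)\ge\max J-\varepsilon N/4$.

In each step, a coordinate is updated using only the edges that meet it. Consequently $J(x^*)$ is a sum of $O(N)$ terms, each a bounded Lipschitz function of $O(1)$ coordinates of $z\wedge K$, and each coordinate enters $O(1)$ terms. By Arzelà–Ascoli, the possible terms form a totally bounded subset of $C([0,\infty]^j)$ for some constant $j$.

The functions $z\mapsto e^{-t\delta z}$, $t\in[0,1]$, span a dense subspace of $C([0,\infty])$. Indeed, a measure annihilating all of them vanishes, by uniqueness of Laplace transforms. Moreover, $e^{-t\delta z_v}=\mathbb E(1-t)^{C_v}$ is the mean of a bounded statistic.

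Taking products and using total boundedness, we can estimate every term with arbitrarily small uniform bias by a uniformly bounded function of the corresponding counts. Choose the total bias to be at most $\varepsilon N/4$. The sum of these estimators has bounded differences, so McDiarmid's inequality concludes the proof. ∎

### 8.2 Reduction to bounded degree

Consider a sequence of programs of rank $r$ on $N\to\infty$ points, whose edges are sets. Each carries a random family $\mathcal M$ of pairwise disjoint edges, with total weight $w(\mathcal M)$. A *hint* is a sequence of functions of $\mathcal M$ taking $e^{o(N)}$ values.

**Lemma 4.** *For every $\varepsilon>0$, there are a constant $\Delta$ and, along a subsequence, a hint $Y$ and subprograms $H_y$ of degree at most $\Delta$, such that*
$$\mathbb E\,F_{H_Y}(\mathbf 1_{\bigcup\mathcal M})\ge\mathbb E\,w(\mathcal M)-\varepsilon N.$$

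The proof is an energy maximization, as in regularity lemmas. Hints play the role of fingerprints in the container method [BMS15, ST15]. The distinction between likely and unlikely pairs is familiar from stochastic matching [BDH20].

*Proof.* It suffices to obtain an error $O(\varepsilon N)$.

*Step 1: A hint that cannot be improved.* For a nonempty set $S$, let $I_S$ be the indicator that $S$ is contained in an edge of $\mathcal M$. Define
$$\mathcal E(Y)=N^{-1}\sum_S\mathbb E\big[\mathbb E[I_S\mid Y]^2\big]\le2^r .$$
Let $\mathcal E^*=\inf_{h>0}\limsup_N\max\mathcal E(Y)$, where the maximum is over functions of $\mathcal M$ with at most $e^{hN}$ values. Along a subsequence, there is a hint with $\mathcal E(Y)\to\mathcal E^*$. Put $q_S=\mathbb E[I_S\mid Y]$. For any further hint $Y'$, the pair $(Y,Y')$ is also a hint, so
$$\sum_S\mathbb E\big(\mathbb E[I_S\mid Y,Y']-q_S\big)^2=N\big(\mathcal E(Y,Y')-\mathcal E(Y)\big)=o(N).\tag{6}$$

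*Step 2: Clusters.* The quantity $\phi_N(t)=N^{-1}\mathbb E\sum_{|S|=2}I_S\mathbf 1_{q_S\ge t}$ is bounded and nonincreasing in $t$. Pass to a subsequence on which it converges at every $t=1/j$. We can then choose a constant $t>0$, and a sequence $t_N\to0$ sufficiently slowly, such that $\phi_N(t_N)-\phi_N(t)\le\varepsilon$ for large $N$.

Call a pair $S$ *heavy* if $q_S\ge t$, and *light* if $q_S<t_N$. Given $Y$, the heavy pairs form a graph of degree at most $r/t$. This graph has $O(N)$ connected sets of size at most $r$. The *clusters* of an edge $e$ are the components of the heavy graph restricted to $e$.

For a connected set $S$, let $Z_S$ indicate that $S$ is a cluster of an edge of $\mathcal M$, and put $\bar Z_S=\mathbb E[Z_S\mid Y]$. If $\partial S$ is the set of heavy neighbors of $S$ outside $S$, then $Z_S=\sum_{U\subseteq\partial S}(-1)^{|U|}I_{S\cup U}$. This sum has boundedly many terms, and each set of size at most $r$ appears for at most $2^r$ choices of $S$. Hence (6) gives, for every hint $Y'$,
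$$\mathbb E\sum_S\big(\mathbb E[Z_S\mid Y,Y']-\bar Z_S\big)^2=o(N).\tag{7}$$

Let $\mathcal S$ be the family of connected sets with $\bar Z_S\ge t'$, for a small constant $t'\in(0,1)$. *Retain* an edge if each of its pairs is heavy or light and all its clusters belong to $\mathcal S$. For small enough $t'$, the expected number of edges of $\mathcal M$ that are not retained is at most $2\varepsilon N$.

For retained $e$, put $x_e=\mathbb P(e\in\mathcal M\mid Y)$. Write $S\prec e$ when $S$ is a cluster of $e$. Pairs joining different clusters of a retained edge are light, so
$$\sum_{e\succ S}x_e\le\bar Z_S\le1,\qquad\sum_{e\succ S,S'}x_e\le t_N\quad(S\ne S').\tag{8}$$
Set $f_S=Z_S/\bar Z_S\in[0,1/t']$ and $x_e'=x_e\prod_{S\prec e}f_S$.

*Step 3: Removing one factor.* Fix $i\le j\le r$. Consider the retained edges with $j$ clusters, listed as $S_1(e),\dots,S_j(e)$. Let $0\le c_e\le x_e$ be functions of $Y$. For $l\ne i$, let each $g_l(S)$ equal $1$ or $\pm f_S$, where the sign may depend arbitrarily on $\mathcal M$. We claim that
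$$\mathbb E\sum_ec_e\,(f_{S_i(e)}-1)\prod_{l\ne i}g_l(S_l(e))=o(N).\tag{9}$$

Write the sum as $\sum_S(f_S-1)h_S$, so that $|h_S|\le(t')^{-r}$. Sample $\mathcal R\subseteq\mathcal S$ by keeping each set independently with probability $\vartheta=t_N^{1/(2r)}$. Define $\widehat h_S$ by replacing each $g_l$ in $h_S$ with $g_l\mathbf 1_{\mathcal R}/\vartheta$. This is an unbiased estimate of $h_S$. Two of its terms are correlated only if their edges share a cluster other than $S$. By (8), its variance is at most $r\,t_N\,\vartheta^{-r}(t')^{-2r}=o(1)$.

By Markov's inequality, for each value of $Y$ we can fix $\mathcal R$ so that $|\mathcal R|=o(N)$ and $\mathbb E[\sum_S(h_S-\widehat h_S)^2\mid Y]=o(N)$, uniformly in $Y$. Given $Y$, each $g_l(S)$ takes at most four values. So the restrictions of the $g_l$ to $\mathcal R$ form a hint $Y'$.

Truncate $\widehat h_S$ at $\pm(t')^{-r}$, which only decreases its error. It is now a bounded function of $(Y,Y')$. By (7) and Cauchy–Schwarz, $\mathbb E\sum_S(f_S-1)\widehat h_S=o(N)$. Replacing $\widehat h_S$ by $h_S$ costs $o(N)$, which proves (9).

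*Step 4: Value and loads.* Apply (9) with $c_e=w_ex_e$ to remove the factors $f_S$ one at a time. This gives
$$\mathbb E\sum_ew_ex_e'=\mathbb E\sum_ew_ex_e+o(N)\ge\mathbb Ew(\mathcal M)-2\varepsilon N-o(N).$$

Next, for fixed $i\le j$, let $U_S$ be the sum of $x'_e-f_Sx_e$ over the edges with $j$ clusters and $S_i(e)=S$. Keep the factor $g_i(S)=f_S\operatorname{sign}(U_S)$ in position $i$, and remove the other factors using (9). This gives $\mathbb E\sum_S|U_S|=o(N)$. By (8),
$$\sum_{S\ni v}f_S\sum_{e\succ S}x_e\le\sum_{S\ni v}Z_S\le\mathbf 1_{v\in\bigcup\mathcal M}.$$
Therefore $\mathbb E\sum_v(\ell_v(x')-\mathbf 1_{v\in\bigcup\mathcal M})_+=o(N)$.

*Step 5: Sparsification.* For each value of $Y$, draw independent variables $n_e\sim\operatorname{Poi}(Tx_e)$, and put $x_e''=(n_e/T)\prod_{S\prec e}f_S$. This preserves the expected value. Each load changes by at most $(t')^{-r}/\sqrt T$ in mean absolute value, which is at most $\varepsilon$ for a large constant $T$.

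Each sum $\sum_{e\ni v}n_e$ is Poisson with mean at most $T$. Delete all edges through points where this sum exceeds $\Delta$. For a large constant $\Delta$, the expected loss of value is at most $\varepsilon N$. The remaining edges with $n_e>0$ form $H_Y$, which depends only on $Y$ and the auxiliary randomness. Apply (1) to $x''$, and fix a realization of this randomness that does at least as well as the average. ∎

### 8.3 Proof of the theorem

It suffices to obtain error $O(\varepsilon)$ from $O(\delta N)$ samples, for $\varepsilon,\delta<1/2$.

*Step 1: Flattening.* We use the splitting method of Diakonikolas and Kane [DK16]. Draw counts $C_v\sim\operatorname{Poi}(\delta Np_v)$, and split $v$ into $1+C_v$ points of equal mass. Take as edges all lifts of the original edges. The value of the program is unchanged, and samples from the new distribution can be simulated.

The expected sum of squared masses is $\sum_vp_v^2\,\mathbb E(1+C_v)^{-1}\le1/(\delta N)$, and there are at most $2N$ points with probability $1-o(1)$. By Markov's inequality, at the cost of an error $O(\varepsilon)$, we may restrict attention to distributions with $\sum_vp_v^2\le C_0/N$, for a constant $C_0=C_0(\varepsilon,\delta)$.

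*Step 2: Reduction to priors.* The sample space is finite and the loss is convex. By the minimax theorem, the minimax risk is the supremum of the Bayes risks over finitely supported priors. It is thus enough to take any sequence of programs and priors with $N\to\infty$, and to achieve Bayes risk $O(\varepsilon)$ along a subsequence.

*Step 3: Rounding.* Choose integers $K\ge C_0/\varepsilon$ and $R\ge1/\varepsilon$, and put $z=Np$. Then $F_H(z\wedge K)\ge N(F_H(p)-\varepsilon)$. A basic optimal solution $x$ of this program has at most $N$ nonzero coordinates.

Replace every point by $KR$ tokens, and lift the edges to sets of tokens. Taking $\lfloor Rx_e\rfloor$ lifts of each $e$, all on distinct tokens, gives a disjoint family $\mathcal M(p)$. It uses at most $R(z_v\wedge K)$ tokens of each point $v$, and its weight is at least $RN(F_H(p)-2\varepsilon)$.

Apply Lemma 4 with accuracy $\varepsilon/K$, and project back to $[N]$. We obtain $e^{o(N)}$ subprograms $H_y$ of $H$, of bounded degree, with
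$$\mathbb E\max_yF_{H_y}(z\wedge K)\ge N(\mathbb EF_H(p)-3\varepsilon).$$
On the other hand, $\max_yF_{H_y}(z\wedge K)\le NF_H(p)$ for every $p$.

*Step 4: Estimation.* By Lemma 3 and a union bound, the same counts estimate all the values $F_{H_y}(z\wedge K)$ within $\varepsilon N$, with probability $1-o(1)$. Divide the largest estimate by $N$ and project it onto $[0,1]$. The Bayes risk is at most $4\varepsilon+o(1)$. ∎

## Appendix A. Proof of Corollary 1

We may assume $\gamma<1$. Take the pair of Theorem 1 with $N=d^2$, and let $M,a,b$ be its parameters. Constants may depend on $\gamma$. All estimates are uniform in $\eta\in(0,1]$, and "with high probability" refers to $d\to\infty$.

### A.1 Construction

Put $m=\lfloor d/4\rfloor$ and $m'=\lfloor m/M\rfloor$. Take $m'$ disjoint copies of $G$, and now let $A,B$ denote the sides of their union. Add a set $R$ of $m$ vertices, each joined to all of $A\cup B$. This is a tripartite graph on $V=R\cup A\cup B$. Under hypothesis $s$, draw for each $i\in R$ a mass vector $z^i$ on $A\cup B$, using $\pi_s$ independently for every $i$ and every copy.

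Let $x^i$ be a maximum fractional matching for $z^i$, chosen copy by copy, and let $\rho^i$ be the vector of unmatched masses. Write $J_S=\mathbf 1_S\mathbf 1_S^\top$. The matrix
$$Y=\sum_{i\in R}\Big(\sum_{uv}x^i_{uv}J_{\{i,u,v\}}+\sum_u\rho^i_uJ_{\{i,u\}}\Big)$$
is completely positive, and $Y_{iu}=z^i_u$ for $i\in R$ and $u\in A\cup B$.

Let $\bar Y$ be the mean of $Y$ under hypothesis $0$, and set $\kappa=m^{2/3}$. Under either hypothesis, define a symmetric matrix $X$ by
$$X_{iu}=z^i_u,\qquad X_{ii}=\bar Y_{ii}+\kappa,\qquad X_{uu}=\bar Y_{uu}+(2M+1)\kappa,\qquad X_{uv}=\bar Y_{uv}+\kappa,$$
for $i\in R$, $u\in A\cup B$, and edges $uv$ between $A$ and $B$. All other entries are zero. Only the entries $X_{iu}=X_{ui}$ are random.

Our alphabet is $V\times\{+,-\}$, which has at most $d$ letters. For $i\in R$ and $u\in A\cup B$, choose a triangle $T_{iu}$ containing $i$ and $u$; one exists because $u$ is not isolated in $G$. Define
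$$P=P_0+\eta X^+,\qquad P_0=\sum_{i,u}J_{T_{iu}\times\{+,-\}},\qquad p=P/\|P\|,$$
where $X^+$ is $X$ placed on the letters $V\times\{+\}$, and the norm is entrywise.

The terms involving $\kappa$ have total mass $O(mM\kappa)=o(m^2)$. By Definition 2 and Markov's inequality, the following statements hold with high probability under hypothesis $s$:

1. The sums of $X$ over each of $R\times R$, $R\times A$, $R\times B$, $A\times A$ and $B\times B$ equal $mm'a+o(m^2)$.
2. We have $\sum_i\big(z^i(A)-\nu(z^i)\big)=s\,mm'b+o(m^2)$.
3. We have $\|P\|=O(m^2)$.

For the block $R\times R$, note that $Y_{ii}=z^i(A)+z^i(B)-\nu(z^i)$.

### A.2 Complete positivity under hypothesis 0

Each entry $Y_{ii}$, $Y_{uu}$ or $Y_{uv}$ is a sum of at most $m$ independent terms bounded by $M\log N=m^{o(1)}$. By Hoeffding's inequality, with high probability all these entries are within $\kappa$ of their means.

On this event, $X-Y$ is nonnegative. A row indexed by $i\in R$ has no off-diagonal entry. A row indexed by $u\in A\cup B$ has diagonal entry at least $2M\kappa$ and off-diagonal sum at most $2M\kappa$. So $X-Y$ is a nonnegative combination of matrices $J_{\{u,v\}}$ and $J_{\{v\}}$. It follows that $X$, and hence $p$, is completely positive.

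### A.3 Distance under hypothesis 1

We construct a quadratic form that is nonnegative on nonnegative vectors. Its penalty on nonadjacent pairs is in the spirit of Motzkin and Straus [MS65].

By Hall's theorem, there are sets $S_i\subseteq A$, with neighborhoods $S'_i\subseteq B$, such that
$$z^i(S_i)-z^i(S_i')=z^i(A)-\nu(z^i).$$
Fix a constant $\beta\in(0,1]$ with $\beta a\le b/2$. For $g\in\mathbb R^V$, define
$$\Phi(g)=\sum_{u\ne v\text{ nonadjacent}}g_ug_v,\qquad\Psi(g)=(g(A)-g(R))^2+(g(B)-g(R))^2,$$
$$W_0(g)=\beta g(R)^2+\beta^{-1}\Psi(g)+\sum_{i\in R}g_i\big(g(S_i')-g(S_i)\big).$$
The sum in $\Phi$ is over ordered pairs in $V$. The matrix of $W_0$ has entries bounded by $C:=3/\beta$ in absolute value.

First, $W_0(g)\ge0$ whenever $g$ is supported on a triangle $\{i,u,v\}$ with $u\in A$ and $v\in B$. Indeed, $u\in S_i$ implies $v\in S_i'$, so the last term of $W_0$ is at least
$$-|g_i|\big(|g_u-g_i|+|g_v-g_i|\big)\ge-\beta g_i^2-\Psi(g)/(2\beta).$$

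For a vector $w=(w_+,w_-)$ on $V\times\{+,-\}$, put $f=w_++w_-$ and $g=w_+-w_-$. Define
$$W(w)=W_0(g)+100C\big(\Phi(f)+\Psi(f)\big).$$

**Claim.** *If $w\ge0$, then $W(w)\ge0$.*

*Proof.* Normalize so that $f(V)=1$, and note that $|g|\le f$. If $\Phi(f)+\Psi(f)\ge1/100$, the claim follows from $W_0(g)\ge-C$.

Otherwise, the bound on $\Psi(f)$ shows that each of the three parts has $f$-mass at least $1/4$. Choose a heaviest vertex in each part. A part with mass $\mu$ and largest entry $\mu^*$ contributes at least $\mu(\mu-\mu^*)$ to $\Phi(f)$. So the mass outside the three chosen vertices is at most $4\Phi(f)<0.04$.

Each chosen vertex therefore has mass at least $0.21$. They form a triangle, since a nonadjacent pair would give $\Phi(f)>1/100$. Restricting $g$ to this triangle changes $W_0(g)$ by at most $8C\Phi(f)$. Hence $W_0(g)\ge-8C\Phi(f)$, and the claim follows. ∎

Identify $W$ with its symmetric matrix, extended by zero to $[d]^2$. Its entries are $O(1)$, and the claim gives $\langle W,p'\rangle\ge0$ for all $p'\in\mathrm{CP}_d$.

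Each vector generating $P_0$ has $g=0$ and $\Phi(f)=\Psi(f)=0$, so $\langle W,P_0\rangle=0$. Since $X$ vanishes on distinct nonadjacent pairs, $\langle\Phi,X\rangle=0$. Statement 1 gives $\langle\Psi,X\rangle=o(m^2)$. Using statements 1 and 2, with high probability,
$$\langle W,P\rangle=\eta\big(mm'(\beta a-b)+o(m^2)\big)\le-\Omega(\eta m^2).$$
By statement 3, $p$ is then at TV distance at least $c\eta$ from $\mathrm{CP}_d$, for a constant $c>0$. For $\varepsilon\le c$, we take $\eta=\varepsilon/c$.

### A.4 Indistinguishability

Set $\lambda=\eta^{-2}(\log N)^{-\gamma}$, and observe independent Poisson counts with intensity matrix $\lambda P/2$.

The only random intensities are at $((i,+),(u,+))$ and its transpose. The sum of these two counts has intensity $\lambda(t+\eta z^i_u)$, where $t\ge1$ is the corresponding entry of $P_0$. Both counts can be generated from the count (2), by adding an independent $\operatorname{Poi}(\lambda(t-1))$ variable and splitting the total at random.

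Replacing the $mm'\le N$ independent blocks one at a time, Theorem 1 shows that the observation laws under the two hypotheses are within $1/N$ in $L^1$.

The total count has mean at least $\lambda\|P_0\|/2=18\lambda mm'M\ge9\lambda m^2$, which tends to infinity. With high probability, the counts therefore provide $\lfloor\lambda m^2\rfloor$ i.i.d. samples from $p$. A test using that many samples would distinguish the two hypotheses with advantage $1/3-o(1)$, which is impossible. Hence
$$n_{\rm CP}(d,\varepsilon)>\lambda m^2=\Omega\Big(\frac{d^2}{\varepsilon^2(\log d)^\gamma}\Big).\qquad∎$$

## Appendix B. Proof of Corollary 2

Fix an integer $k\ge2/\varepsilon$. For $\xi\in[d]^k$, let $a_\xi$ be the uniform distribution on the multiset $E_\xi=\{(\xi_i,\xi_j):i,j\in[k]\}$. It is the tensor square of the empirical law of $\xi$, so $\mathcal C:=\operatorname{conv}\{a_\xi\}\subseteq\mathrm{CP}_d$.

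If $\xi\sim q^{\otimes k}$, then $\mathbb Ea_\xi$ is within TV distance $1/k$ of $q\otimes q$. So the distances from $p$ to $\mathcal C$ and to $\mathrm{CP}_d$ differ by at most $\varepsilon/2$.

Add a point $*$ of mass $1/k^2$ to $[d]^2$. Let $H$ have an edge $e\cup\{*\}$, of weight $|e|/k^2$, for every submultiset $e$ of some $E_\xi$. We claim that
$$k^2F_H(p,k^{-2})=\max_{p'\in\mathcal C}\sum_v\min(p_v,p'_v)=1-\mathrm{TV}(p,\mathcal C).$$
The left side is the largest total load that a feasible solution can place on $[d]^2$.

Given a feasible solution, extend each $e$ to a full $E_\xi$, and increase the total $\sum x_e$ to $1/k^2$. The new load is a member of $\mathcal C$ that dominates the old load. This proves one inequality.

Conversely, given $p'=\sum_\xi\mu_\xi a_\xi$, assign the amount $\mu_\xi/k^2$ to $E_\xi$, and keep each occurrence of $v$ with probability $\min(1,p_v/p'_v)$. Averaging gives a feasible solution with load $\min(p,p')$. This proves the other inequality.

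The program has rank $k^2+1$, and its normalized mass vector can be sampled using samples from $p$. Theorem 2 and Markov's inequality complete the proof. ∎

## Appendix C. Proof of Corollary 3

*Upper bound.* Take the complete bipartite graph on two copies of $[N]$, with weights $1-\operatorname{dist}(u,v)$ and masses $(p,q)$. Every partial coupling extends to a coupling, so this program has value $1-W_1(p,q)$. Apply Theorem 2 to the mass vector $(p,q)/2$.

*Lower bound.* Take $\lfloor N/M\rfloor$ independent copies of the pair in Theorem 1. Their union is a separated pair on $N'\sim N$ vertices, with sides $A,B$ and parameters $a'=O(N)$ and $b'=\Omega(N)$. Put adjacent vertices at distance $1/2$, and all other distinct points of $[N]$ at distance $1$. On the $N'$ vertices, let
$$p\propto1+\eta z\mathbf 1_A,\qquad q\propto1+\eta z\mathbf 1_B,\qquad 0<\eta\le1.$$

Rescale $z$ on each side so that both sides have mass exactly $a'$. With high probability, this changes $z$ by $o(N)$, and changes $p$ and $q$ by $o(\eta)$, in $L^1$. Since $W_1(p,q)$ depends only on $p-q$, the uniform parts then cancel. The remaining mass moves from $A$ to $B$, at cost $1/2$ along edges and $1$ elsewhere. Under hypothesis $s$, with high probability,
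$$W_1(p,q)=\frac{\eta\,\big(a'-\tfrac12(a'-sb')\big)}{N'+\eta a'}+o(\eta).$$
The two values differ by $\Omega(\eta)$. Choose $\eta$ to be a sufficiently large constant multiple of $\varepsilon$, so that an $\varepsilon$-accurate estimator distinguishes the hypotheses.

Set $\lambda=\eta^{-2}(\log N)^{-\gamma}$. Poisson counts with intensities $\lambda(1+\eta z\mathbf 1_A)$ and $\lambda(1+\eta z\mathbf 1_B)$ consist of the observations (2) together with counts independent of $z$. By Theorem 1, their laws under the two hypotheses are within $1/N$. With high probability, they provide $\lambda N/2$ samples from each of $p$ and $q$. Hence $n_W(N,\varepsilon)=\Omega(N/(\varepsilon^2(\log N)^\gamma))$. ∎
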